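\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\BF}{\operatorname{BF}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Continuous orbit equivalence of subshifts and positively expansive maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X,Y$ be arbitrary one-sided subshifts.
We show that if $X$ and $Y$ are continuously orbit equivalent,
then the associated two-sided subshifts are flow equivalent.
The same holds for all positively expansive maps of compact metric spaces
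and their natural extensions.
As a consequence, two subshifts with surjective shift maps are
continuously orbit equivalent exactly when
some flow equivalence between them preserves a unit class.
Continuity of the cocycles cannot be relaxed to boundedness:
all infinite irreducible one-sided topological Markov shifts are
orbit equivalent with bounded cocycles.
\end{abstract}

\section{Introduction}

Orbit equivalence becomes a rigid relation
once the orbit cocycles are required to be continuous.
For topologically free homeomorphisms,
M.~Boyle and J.~Tomiyama \cite{BT} showed that it forces conjugacy,
up to reversing time on a clopen invariant set.
K.~Matsumoto \cite{Ma} introduced the corresponding relation
for one-sided topological Markov shifts.
K.~Matsumoto and H.~Matui \cite{MM} then proved that, in the irreducible case,
it implies flow equivalence of the two-sided shifts,
and they deduced a complete classification (Theorem \ref{MM}).

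T.~M.~Carlsen, S.~Eilers, E.~Ortega and G.~Restorff \cite{CEOR}
extended the implication to all shifts of finite type.
They raised the problem of determining the subshifts for which it holds.
They also asked whether a continuous orbit equivalence of subshifts
must preserve eventually periodic points \cite[Remark 3.1]{CEOR}.
K.~A.~Brix and T.~M.~Carlsen \cite{BC} treated
the first problem for sofic shifts whose groupoids are effective,
and the second for non-isolated points and for sofic shifts.

In this paper we settle both problems.
Continuous orbit equivalence implies flow equivalence for every subshift,
and indeed for every positively expansive map of a compact metric space
(Theorem \ref{coe>fe}).
The map need not be transitive, open or surjective,
and the space may have isolated points or positive dimension.
Eventually periodic points are always preserved (Proposition \ref{iso}).
For subshifts with surjective shift maps we also obtain a converse.
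We attach to $X$ a countable abelian monoid $M(X)$ with an element $u_X$;
this pair takes the place of the Bowen-Franks group and its unit class.
Then $X$ and $Y$ are continuously orbit equivalent if and only if
some flow equivalence carries $u_X$ to $u_Y$ (Theorem \ref{classification}).
This describes the exact difference between the two relations.
It does not classify subshifts up to flow equivalence.

Two natural strengthenings turn out to be false.
First, continuity of the cocycles cannot be replaced by boundedness:
any two infinite irreducible one-sided topological Markov shifts are
orbit equivalent with bounded cocycles (Theorem \ref{bounded}).
This contrasts with irreducible two-sided shifts of finite type,
for which orbit equivalence alone implies flow equivalence \cite{BH}.
Second, the $C^*$-algebraic characterization in \cite{MM}
does not carry over to the pair $(\mathcal O_X,C(X))$,
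even for sofic shifts (Proposition \ref{sofic}).

The proofs in \cite{MM,CEOR} show that the orbit cocycle is positive
by testing it on periodic orbits, and a general subshift may have none.
We use two other observations.
Expansiveness makes the sums of the cocycle large
along the orbit of any point that has a close neighbor (Lemma \ref{rise}).
The existence of an inverse prevents these sums
from falling far and then recovering (Lemma \ref{valley}).
The latter is a form of the stability of quasi-geodesics in trees;
compare V.~Nekrashevych's hyperbolic groupoids \cite{N}.
The passage from a positive cocycle to a flow equivalence
is adapted from \cite[Section 3]{CEOR},
and the passage back is a variant of the argument of
W.~Parry and D.~Sullivan \cite{PS,BCE}.

\section{Preliminaries}

Let $\Z_+$ be the set of non-negative integers.
We often write $fx$ for $f(x)$.

\subsection{Positively expansive maps}

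Let $f$ be a continuous self-map of a nonempty compact metric space $(X,d)$.
It is positively expansive if there is $\delta>0$ such that
\[
\nu(x,x')=\inf\{n\in\Z_+\mid d(f^nx,f^nx')>\delta\}
\]
is finite whenever $x\neq x'$.
The main examples are the one-sided subshifts, that is,
the nonempty closed sets $X$ of one-sided sequences over a finite alphabet
with $\sigma(X)\subset X$, where $f=\sigma$ is the shift.
Unless otherwise stated, $(X,f)$ and $(Y,g)$ are positively expansive.
We use three elementary facts.
\begin{itemize}
\item[(E1)] If $\nu(x,x')\geq1$, then $\nu(fx,fx')=\nu(x,x')-1$.
By compactness, $\nu(x_i,x_i')\to\infty$ if and only if $d(x_i,x_i')\to0$.
\item[(E2)] If $fx=fx'$ and $x\neq x'$, then $d(x,x')>\delta$.
Hence $f$ is locally injective and finite-to-one,
and preimages of isolated points are isolated.
\item[(E3)] For $i\neq j$ the set $\{x\mid f^ix=f^jx\}$ is finite.
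This follows from (E2), since
two sufficiently close fixed points of $f^{|i-j|}$ have $\nu=\infty$.
\end{itemize}
By (E2), a periodic orbit containing an isolated point
consists of isolated points; we call such an orbit isolated.
A point is eventually periodic if its forward orbit is finite,
and its period is the length of the periodic orbit that it enters.
For $P\subset X$ and a function $c$ on $X$, put
\[
X_P=\{x\in X\mid f^nx\notin P\ \text{for all }n\in\Z_+\},
\qquad c_n=\sum_{j=0}^{n-1}c\circ f^j.
\]

\subsection{Continuous orbit equivalence}

\begin{definition}[{\cite{Ma,CEOR}}]
A homeomorphism $h:X\to Y$ is an orbit equivalence if there are functions
$k_1,l_1:X\to\Z_+$ and $k_2,l_2:Y\to\Z_+$ such that
\[
g^{k_1(x)}hfx=g^{l_1(x)}hx,\qquad
f^{k_2(y)}h^{-1}gy=f^{l_2(y)}h^{-1}y
\]
for all $x\in X$ and $y\in Y$.
It is a continuous (resp.\ bounded) orbit equivalence
if the four functions can be chosen continuous (resp.\ bounded).
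\end{definition}

Both classes are closed under composition and inversion,
and a continuous orbit equivalence is bounded.

For an $N\times N$ matrix $A$ over $\Z_+$, let $X_A$ be the shift of
one-sided infinite paths in the graph with $A(i,j)$ edges from $i$ to $j$.
Let $u_A$ be the class of $(1,\dots,1)$ in $\BF(A^t)=\Z^N/(\id-A^t)\Z^N$.

\begin{theorem}[{\cite[Theorem 3.6]{MM}}]\label{MM}
For irreducible non-permutation matrices $A$ and $B$,
the shifts $X_A$ and $X_B$ are continuously orbit equivalent if and only if
$(\BF(A^t),u_A)\cong(\BF(B^t),u_B)$ and $\det(\id-A)=\det(\id-B)$.
\end{theorem}

In \cite{MM} the entries lie in $\{0,1\}$.
Passing to the edge matrix does not change the invariants
(see \cite[Section 2]{MM26}).
We use Theorem \ref{MM} only in Section 4.

\subsection{Groupoids}

For $i,j\in\Z_+$ let
\[
Z(i,j)=\{(x,i-j,y)\in X\times\Z\times X\mid f^ix=f^jy\},
\]
and let $G_f$ be the union of these compact sets.
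It is a groupoid with unit space $X$ and product $(x,m,y)(y,n,z)=(x,m+n,z)$.
The element $(x,n,y)$ has range $x$, source $y$ and degree $n$.
By (E2), $Z(i,j)$ is clopen in $Z(i+1,j+1)$.
Declaring every $Z(i,j)$ to be an open subspace therefore makes $G_f$
a locally compact groupoid (cf.\ \cite{T}).
When $f$ is a local homeomorphism, this is the usual \'etale groupoid.
The isotropy group at $x$ is $\{(x,np,x)\mid n\in\Z\}$
if $x$ is eventually periodic with period $p$, and is trivial otherwise.

Homomorphisms are understood to be continuous.
A continuous map $X\to G_g$ of the form $x\mapsto(hx,c(x),hfx)$
determines a homomorphism $\phi:G_f\to G_g$ by
\[
\phi(x,i-j,y)=(hx,\,c_i(x)-c_j(y),\,hy)\quad\text{on }Z(i,j),
\]
and every homomorphism arises in this way. We write $\phi=(h,c)$.
The continuity requirement says that $h:X\to Y$ and $c:X\to\Z$ are continuous
and that, for some integer $k\geq\max\{1,\max|c|\}$,
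\begin{equation}\label{k}
g^khfx=g^{k+c(x)}hx\quad\text{for all }x\in X.
\end{equation}
We reserve the letter $k$ for such a constant.
By induction on $n$, \eqref{k} gives
\begin{equation}\label{iterate}
g^{t-c_n(x)}hf^nx=g^thx
\quad\text{if }t\geq k+c_j(x)\text{ for }0\leq j\leq n.
\end{equation}
A homeomorphism $h$ is a continuous orbit equivalence precisely when
there are homomorphisms $(h,c)$ and $(h^{-1},c')$.

Homomorphisms $\phi=(h,c)$ and $\tilde\phi=(\tilde h,\tilde c)$ are
\emph{cohomologous} if
$\tilde\phi(x,n,y)=\theta(x)^{-1}\phi(x,n,y)\theta(y)$
for a continuous $\theta:X\to G_g$.
Writing $\theta(x)=(hx,b(x),\tilde hx)$, this means that
$b:X\to\Z$ is continuous and, for some $i$,
\begin{equation}\label{cohom}
g^i\tilde hx=g^{i+b(x)}hx\quad\text{for all }x,
\qquad\tilde c=c+b\circ f-b.
\end{equation}
We call $\phi$ a \emph{similarity}, with inverse $\psi:G_g\to G_f$,
if $\psi\phi$ and $\phi\psi$ are cohomologous to the identities
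(cf.\ \cite{R}).
A similarity is bijective on each isotropy group.
Its map $h$ is locally injective, by \eqref{cohom} for $\psi\phi$ and (E2).

We call $(h,c)$ \emph{positive} if $c_n\to+\infty$ uniformly.
For this it suffices that every $x$ has some $n$ with $c_n(x)\geq1$.
Indeed, by compactness $n$ can then be taken at most some $N$,
and cutting orbits into such segments gives
$c_n\geq\lfloor n/N\rfloor-kN$ for all $n$.
A \emph{code} is a positive homomorphism $(h,c)$ with
$c\geq0$ and $hfx=g^{c(x)}hx$ for all $x$.
The composition of codes $(h,c)$ and $(h',c')$ is the code
$(h'h,\ x\mapsto c'_{c(x)}(hx))$.

\begin{lemma}\label{code}
A positive homomorphism $(h,c)$ is cohomologous to a code
$(\tilde h,\tilde c)$ with $\tilde hx=g^{b(x)}hx$
for some continuous $b:X\to\Z_+$.
\end{lemma}
\begin{proof}
By positivity $m=\min_{n\geq0}c_n$ is continuous, and $m\leq c+m\circ f$.
Add a constant to $m$ to obtain a function $b\geq k$.
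Then $\tilde c=c+b\circ f-b\geq0$, and \eqref{k} gives
$\tilde hfx=g^{b(fx)+c(x)}hx=g^{\tilde c(x)}\tilde hx$.
\end{proof}

\subsection{Flow equivalence}

The natural extension of $(X,f)$ is
\[
\bar X=\{\xi\in X^\Z\mid f\xi_n=\xi_{n+1}\text{ for all }n\},
\qquad(\bar f\xi)_n=\xi_{n+1}.
\]
For a subshift it is the associated two-sided subshift,
$\xi_n$ being the right-infinite ray that starts at position $n$.
The suspension $S_X$ is the quotient of $\bar X\times\R$ by the $\Z$-action
identifying $(\bar f\xi,t)$ with $(\xi,t+1)$.
The quotient map is a covering.
A flow equivalence is a homeomorphism $S_X\to S_Y$ that
maps flow lines onto flow lines and preserves their orientation.

Let $(h,c)$ be a code.
For $\xi\in\bar X$ define $c(\xi,n)$, $n\in\Z$, by
$c(\xi,0)=0$ and $c(\xi,n+1)-c(\xi,n)=c(\xi_n)$.
Since $c(\xi,n)\to\pm\infty$ uniformly as $n\to\pm\infty$,
there is a unique map $\bar h:\bar X\to\bar Y$ such that
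\begin{equation}\label{hbar}
(\bar h\xi)_{c(\xi,n)}=h\xi_n\quad\text{for all }n\in\Z.
\end{equation}
It is continuous and satisfies $\bar h\bar f\xi=\bar g^{c(\xi_0)}\bar h\xi$.
By \eqref{hbar}, a composition of codes gives $\overline{h'h}=\bar h'\bar h$.
We say that $(h,c)$ \emph{represents} a flow equivalence $F$
if $F$ has a continuous lift $\bar X\times\R\to\bar Y\times\R$ of the form
\begin{equation}\label{lift}
(\xi,t)\mapsto(\bar h\xi,\tau(\xi,t)),\qquad
\tau(\xi,t+1)=c(\xi_0)+\tau(\bar f\xi,t).
\end{equation}
If two codes represent $F$ and $F'$, their composition represents $F'F$.

\section{Classification up to continuous orbit equivalence}

We begin with two estimates for the sums $c_n$.

\begin{lemma}\label{rise}
Let $(h,c):G_f\to G_g$ be a homomorphism with $h$ locally injective.
For every $K$, the set
$W=\{x\in X\mid c_n(x)\leq K\text{ for all }n\in\Z_+\}$
is finite and consists of isolated points of $X$.
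\end{lemma}
\begin{proof}
By (E1) and compactness, there is $M\geq1$ such that
$x\neq x'$ and $\nu(x,x')\geq M$ imply
\[
c(x)=c(x'),\qquad 2k\leq\nu(hx,hx')<\infty,\qquad\nu(hfx,hfx')\geq k.
\]
For such a pair, \eqref{k} and (E1) give
\begin{equation}\label{nu}
\nu(hx,hx')=c(x)+\nu(hfx,hfx').
\end{equation}
Consider the compact set of pairs $(z,z')$ with
$d(f^jz,f^jz')\leq\delta$ for $0\leq j<M$ and $d(f^Mz,f^Mz')\geq\delta$.
On this set $hz\neq hz'$, so $\nu(hz,hz')$ is bounded there, say by $M'$.
If $\nu(x,x')=M+n$ with $n\in\Z_+$, then $(f^nx,f^nx')$ lies in this set,
and $n$ applications of \eqref{nu} yield
\[
c_n(x)\geq\nu(hx,hx')-M'.
\]
The right-hand side tends to infinity uniformly as $d(x,x')\to0$.
Hence there is $\varepsilon>0$ such that no point of $W$ is
within $\varepsilon$ of another point of $X$.
\end{proof}

\begin{lemma}\label{valley}
Let $\phi=(h,c):G_f\to G_g$ and $\psi:G_g\to G_f$ be homomorphisms,
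and let $P\subset X$. Suppose that
\begin{equation}\label{proper}
\sup\bigl\{\,|\deg\psi\phi(x,n,f^nx)-n|\ \bigm|\ x\in X_P,\ n\in\Z_+\bigr\}
<\infty.
\end{equation}
Then there is $K\geq0$ such that
$c_m(x)\geq\min\{0,c_n(x)\}-K$ whenever $x\in X_P$ and $0\leq m\leq n$.
\end{lemma}
\begin{proof}
The set $C=\bigcup_{j=0}^{3k}Z(2k,j)\subset G_g$ is compact,
so the degree is bounded on $\psi(C)$.
By \eqref{proper} there is $L\geq0$ such that
$z\in X_P$, $j\in\Z_+$ and $\phi(z,j,f^jz)\in C$ imply $j\leq L$.

Put $s=\min\{0,c_n(x)\}$. We may assume $c_m(x)<s$.
Let $p<m<q$ be the indices nearest to $m$ with
$c_p(x)\geq s$ and $c_q(x)\geq s$; they exist in $[0,n]$.
As $|c|\leq k$, we have $c_j(x)<s+k$ for $p\leq j\leq q$.
Thus $z=f^px\in X_P$ satisfies $c_j(z)<k$ for $0\leq j\leq q-p$,
and $|c_{q-p}(z)|<k$.
By \eqref{iterate} with $t=2k$, the element $\phi(z,q-p,f^{q-p}z)$ lies in $C$.
Therefore $q-p\leq L$, and $c_m(x)\geq c_p(x)-kL\geq s-kL$.
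\end{proof}

\begin{proposition}\label{positive}
In the situation of Lemma \ref{valley}, assume that $h$ is locally injective
and that $P$ is a finite union of isolated periodic orbits.
Then there is a finite union $Q\supset P$ of isolated periodic orbits
such that $\sup_nc_n(x)=\infty$ for all $x\in X_Q$.
\end{proposition}
\begin{proof}
Take $K$ from Lemma \ref{valley} and the corresponding finite set $W$
from Lemma \ref{rise}.
Let $Q$ be the union of $P$ and the periodic orbits contained in $W$.
Suppose that $x\in X_Q$ and $\sup_nc_n(x)<\infty$.
Replacing $x$ by $f^jx$, where $c_j(x)$ is maximal,
we may assume $c_n(x)\leq0$ for all $n$.
Lemma \ref{valley} then gives
$c_{n-m}(f^mx)=c_n(x)-c_m(x)\leq K$ for all $m\leq n$.
So the forward orbit of $x$ lies in $W$.
Since $W$ is finite, this orbit enters $Q$, a contradiction.
\end{proof}

On an isolated periodic orbit the cocycle is not determined by $h$
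and may have the wrong sign.
The proposition shows that only finitely many orbits need correcting.

\begin{proposition}\label{iso}
Let $h:X\to Y$ be a continuous orbit equivalence.
Then $x$ is eventually periodic if and only if $hx$ is,
and there is a positive isomorphism $G_f\to G_g$ of topological groupoids
whose map on units is $h$.
\end{proposition}
\begin{proof}
Choose homomorphisms $\phi=(h,c)$ and $\psi=(h^{-1},c')$,
and write $\psi\phi=(\id,e)$.
The set $E=\{x\mid e(x)\neq1\}$ is open,
and it is finite by (E3) and \eqref{k} for $\psi\phi$.
Thus $E$ is a finite set of isolated points.
Let $P$ be the union of the periodic orbits that meet $E$.
The forward orbit of $x\in X_P$ visits each point of $E$ at most once,
so $|e_n(x)-n|\leq\sum_{z\in E}|e(z)-1|$.
This is \eqref{proper}. Let $Q$ be as in Proposition \ref{positive}.

Suppose that $x$ is not eventually periodic.
Then $x\in X_Q$, so there are infinitely many $n$
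with $c_n(x)=\max_{j\leq n}c_j(x)$.
For these $n$, \eqref{iterate} gives $g^khf^nx=g^{k+c_n(x)}hx$.
The points $f^nx$ are distinct and $g^kh$ is finite-to-one,
so the forward orbit of $hx$ is infinite.
The same argument applies to $h^{-1}$, which proves the first assertion.

Let $z$ be periodic with period $p$, and let $q$ be the period of $hz$.
There are integers $m,m'$ with
\[
\phi(z,p,z)=(hz,mq,hz),\qquad\psi(hz,q,hz)=(z,m'p,z).
\]
If $z\notin Q$, then $m>0$ by Proposition \ref{positive},
and $mm'=1$ because the orbit of $z$ misses $E$.
Hence $m=1$.
In each of the finitely many orbits in $Q$,
pick one point $z$ and add $(1-m)q$ to $c(z)$.
These points are isolated and $(hz,q,hz)\in G_g$,
so the result is again a homomorphism $\tilde\phi=(h,\tilde c)$.
Now $\tilde\phi(z,p,z)=(hz,q,hz)$ for every periodic $z$.
Since $\tilde c_n=c_n$ on $X_Q$, it follows that $\tilde\phi$ is positive.
It also follows that $\tilde\phi$ is bijective on all isotropy groups.
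As $h$ is bijective and maps groupoid orbits onto groupoid orbits,
$\tilde\phi$ is bijective.

The argument used for $E$ shows that $\tilde\phi\psi$ fixes $(y,1,gy)$
for all $y$ outside a finite set of isolated points.
Outside this set $\tilde\phi^{-1}(y,1,gy)=\psi(y,1,gy)$.
So $y\mapsto\tilde\phi^{-1}(y,1,gy)$ is continuous on $Y$,
and therefore $\tilde\phi^{-1}$ is continuous.
\end{proof}

\begin{lemma}\label{sign}
Let $\phi=(h,c):G_f\to G_g$ be a similarity with inverse $\psi=(h',c')$.
\begin{enumerate}
\item There is an automorphism $\alpha$ of $G_f$
such that $\phi\alpha$ is positive.
\item If $\phi$ is positive, so is $\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{cohom}, Proposition \ref{positive} applies
to both $\phi$ and $\psi$ with $P=\emptyset$.

(1) Let $Q$ be the set obtained for $\phi$.
If $z\in Q$ has period $p$, then $c_p(z)\neq0$,
because $\phi$ is injective on isotropy groups.
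Pick one point $z$ in each orbit in $Q$ on which $c_p<0$.
Put $e(z)=1-2p$ at these points and $e=1$ elsewhere.
The homomorphism $\alpha=(\id,e)$ sends $(z,p,z)$ to $(z,-p,z)$
for each chosen $z$, and hence $\alpha^2=\id$.
The cocycle of $\phi\alpha$ agrees with $c$ off $Q$ and
has positive sum over each orbit in $Q$. So $\phi\alpha$ is positive.

(2) By Proposition \ref{positive} for $\psi$, it suffices to show that
$c'_q(y)>0$ when $y$ is periodic with period $q$.
The isotropy element $\gamma=\psi(y,q,y)$ has degree $c'_q(y)$,
and $\phi(\gamma)$ has degree $q$ by \eqref{cohom}.
A positive homomorphism preserves the sign of the degree on isotropy groups,
so $c'_q(y)>0$.
\end{proof}

\begin{proposition}\label{suspend}
A code that is a similarity represents a flow equivalence.
\end{proposition}
\begin{proof}
Let $(h,c)$ be the code. Choose $N$ with $c_N\geq1$ and put
$a=N^{-1}\sum_{j=0}^{N-1}c_j$. Then $c+a\circ f-a=c_N/N>0$.
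Define
\[
\tau(\xi,n)=c(\xi,n)+a(\xi_n)\qquad(n\in\Z),
\]
and interpolate linearly in the second variable.
Then $\tau$ is continuous,
each $\tau(\xi,\cdot)$ is an increasing homeomorphism of $\R$,
and the identity in \eqref{lift} holds.
So $(\xi,t)\mapsto(\bar h\xi,\tau(\xi,t))$ descends to a continuous map
$F:S_X\to S_Y$, which maps flow lines onto flow lines
and preserves their orientation.
It remains to prove that $F$ is bijective.

By Lemma \ref{sign} and Lemma \ref{code},
$(h,c)$ has an inverse $(h',c')$ that is a code.
Construct $\tau'$ and $F'$ from it in the same way.
The composition $(h'',c'')$ is cohomologous to $(\id,1)$, say
$f^ih''x=f^{i+b(x)}x$ and $c''=1+b\circ f-b$.
By \eqref{hbar},
\[
(\bar h'\bar h\xi)_{n+i+b(\xi_n)-b(\xi_0)}
=f^ih''\xi_n=\xi_{n+i+b(\xi_n)}.
\]
Letting $n\to-\infty$, we obtain $\bar h'\bar h\xi=\bar f^{b(\xi_0)}\xi$.
Hence $F'F$ is induced by $(\xi,t)\mapsto(\xi,\omega(\xi,t))$, where
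\[
\omega(\xi,t)=b(\xi_0)+\tau'(\bar h\xi,\tau(\xi,t)).
\]
Each $\omega(\xi,\cdot)$ is a bijection of $\R$, and
\[
\omega(\xi,t+1)-\omega(\bar f\xi,t)=b(\xi_0)+c''(\xi_0)-b(\xi_1)=1.
\]
Thus $F'F$ is induced by a bijection of $\bar X\times\R$
that commutes with the $\Z$-action, and so it is bijective.
By symmetry $FF'$ is bijective too.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{coe>fe}
Let $(X,f)$ and $(Y,g)$ be positively expansive maps of compact metric spaces.
They are continuously orbit equivalent if and only if
$G_f$ and $G_g$ are isomorphic as topological groupoids.
In that case, and more generally whenever there is a similarity $G_f\to G_g$,
the natural extensions $(\bar X,\bar f)$ and $(\bar Y,\bar g)$
are flow equivalent.
\end{theorem}
\begin{proof}
An isomorphism restricts to a continuous orbit equivalence on the units,
and Proposition \ref{iso} gives the converse.
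Given a similarity, Lemma \ref{sign} and Lemma \ref{code}
provide one that is a code, and Proposition \ref{suspend} applies.
\end{proof}

If $f$ and $g$ are local homeomorphisms, the groupoids are \'etale,
second countable and Hausdorff, with torsion-free abelian isotropy.
By \cite[Theorem 3.3]{CRST}, two such groupoids are isomorphic if and only if
some isomorphism $C^*_r(G_f)\to C^*_r(G_g)$ carries $C(X)$ onto $C(Y)$.
So in this case a $C^*$-isomorphism of this kind also implies flow equivalence.

Positive expansiveness cannot be replaced by expansiveness of a homeomorphism.
Every homeomorphism is continuously orbit equivalent to its inverse.
However, the two-sided Markov shift with allowed words $11,13,22,23,33$
is not flow equivalent to its inverse:
its two non-closed flow lines have the same $\omega$-limit set
but different $\alpha$-limit sets.

\medskip

For the rest of this section $X$ and $Y$ are one-sided subshifts
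with $\sigma(X)=X$ and $\sigma(Y)=Y$, and we write $G_X,G_Y$ for their groupoids.
The map $\rho:\bar X\to X$, $\rho(\xi)=\xi_0$, is then surjective,
hence a quotient map.

\begin{lemma}\label{represent}
Every flow equivalence $F:S_X\to S_Y$ is represented by a code.
Any two such codes are cohomologous, and they are similarities.
\end{lemma}
\begin{proof}
Since $\bar X$ is totally disconnected,
the restriction of $F$ to the image of $\bar X\times\{0\}$ lifts
to a continuous map $\bar X\to\bar Y\times\R$.
By homotopy lifting, $F$ has a lift $(\xi,t)\mapsto(H\xi,\tau(\xi,t))$,
with $\tau$ strictly increasing in $t$.
Comparing its values at $(\xi,t+1)$ and $(\bar\sigma\xi,t)$,
we find a continuous $C:\bar X\to\Z$ with
\[
H\bar\sigma\xi=\bar\sigma^{C(\xi)}H\xi,\qquad
\tau(\xi,t+1)=C(\xi)+\tau(\bar\sigma\xi,t).
\]
By compactness, $\tau(\xi,1)-\tau(\xi,0)$ has a positive lower bound.
Hence $C_n(\xi)=\tau(\xi,n)-\tau(\bar\sigma^n\xi,0)$
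tends to infinity uniformly.
The other lifts are obtained from continuous functions $b:\bar X\to\Z$
by the substitution
\begin{equation}\label{change}
(H,\tau,C)\mapsto(\bar\sigma^bH,\ \tau-b,\ C+b\circ\bar\sigma-b).
\end{equation}
Taking $b=\min_{n\geq0}C_n$, we may assume $C\geq0$.
Let $w(\xi)$ be the word formed by the first $C(\xi)$ letters of $(H\xi)_0$.
It is locally constant, so it depends only on $\xi_{-m}$ for some $m\geq0$.
Taking $b=C_m$ replaces $(H,C)$ by $(H\bar\sigma^m,C\circ\bar\sigma^m)$.
So we may assume that $w(\xi)$, and with it $C(\xi)$, depends only on $\xi_0$.
Then
\[
(H\xi)_0=w(\xi)\,w(\bar\sigma\xi)\,w(\bar\sigma^2\xi)\cdots
\]
also depends only on $\xi_0$.
Thus $\rho H=h\rho$ and $C=c\circ\rho$ for continuous $h$ and $c$.
The pair $(h,c)$ is a code and $H=\bar h$, so it represents $F$.

Let $(\tilde h,\tilde c)$ also represent $F$.
The two lifts are related by \eqref{change}, so
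$b=b\circ\bar\sigma+(c-\tilde c)\circ\rho$.
If $b$ depends only on $\xi_{-m}$ with $m\geq1$,
this identity shows that it depends only on $\xi_{-m+1}$.
By induction $b$ is a continuous function of $\xi_0$,
and \eqref{cohom} follows.
Finally, codes representing $F$ and $F^{-1}$ compose, in either order,
to a code representing the identity.
Such a code is cohomologous to $(\id,1)$.
\end{proof}

Let $\mathcal F(X)$ be the countable family of closed sets $\rho(V)$
with $V\subset\bar X$ clopen.
Equivalently, it consists of the sets $\sigma^n(U)$ with $U\subset X$ clopen.
It is closed under $\sigma$ and under passing to relatively clopen subsets.

\begin{definition}
Let $M(X)$ be the abelian monoid with generators $[E]$, $E\in\mathcal F(X)$,
and relations
\begin{align*}
&[\emptyset]=0,\qquad
[E]=[E\cap U]+[E\setminus U]\quad\text{for $U$ clopen},\\
&[\sigma E]=[E]\quad\text{if $\sigma$ is injective on $E$}.
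\end{align*}
The unit class is $u_X=[X]$.
\end{definition}

The monoid is generated by the classes of finite unions of follower sets of words,
so it is finitely generated when $X$ is sofic.
For a topological Markov shift $X_A$, the family $\mathcal F(X_A)$
consists of the clopen sets.
The group completion of $M(X_A)$ is then $\BF(A^t)$,
and $u_{X_A}$ maps to $u_A$ (see \cite[Section 2.5]{MM}).

\begin{lemma}\label{monoid}
We have $\sum_i[E_i]=\sum_j[E'_j]$ in $M(X)$ if and only if there are
a homeomorphism $\kappa:\bigsqcup_iE_i\to\bigsqcup_jE'_j$ and
a continuous map $\theta:\bigsqcup_iE_i\to G_X$ such that
$\theta(x)$ has range $x$ and source $\kappa x$, regarded as points of $X$.
\end{lemma}
\begin{proof}
The existence of $(\kappa,\theta)$ defines a congruence on formal sums,
and this congruence contains the defining relations.
Conversely, let $(\kappa,\theta)$ be given.
Partition $\bigsqcup_iE_i$ into finitely many clopen pieces $D$
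such that $D$ and $\kappa D$ each lie in one summand,
$\theta(D)$ lies in one $Z(m,n)$, and $\sigma^m$ is injective on $D$.
Then $\sigma^n\kappa=\sigma^m$ on $D$, so
$[D]=[\sigma^mD]=[\sigma^n\kappa D]=[\kappa D]$.
Now sum over the pieces.
\end{proof}

Let the code $(h,c)$ represent a flow equivalence $F$.
The lift \eqref{lift} is a local homeomorphism and maps lines onto lines,
so $\bar h$ is open.
Since $h(\rho(V))=\rho(\bar h(V))$,
the map $h$ sends $\mathcal F(X)$ into $\mathcal F(Y)$.
It is locally injective by Lemma \ref{represent}, so we may put
\[
F_*[E]=\sum_D[hD],
\]
where $D$ runs over a finite partition of $E$
into relatively clopen sets on which $h$ is injective.
Common refinements show that the sum does not depend on the partition.
On sufficiently small pieces, the identity $h\sigma=\sigma^ch$ gives
$[h\sigma D]=[hD]$, and \eqref{cohom} gives $[\tilde hD]=[hD]$
for any other code $(\tilde h,\tilde c)$ representing $F$.
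So $F_*:M(X)\to M(Y)$ is a well-defined homomorphism depending only on $F$.
It is compatible with composition, and is therefore an isomorphism.

\begin{theorem}\label{classification}
For one-sided subshifts $X$ and $Y$ with surjective shift maps,
the three statements below are equivalent.
\begin{enumerate}
\item $X$ and $Y$ are continuously orbit equivalent.
\item The topological groupoids $G_X$ and $G_Y$ are isomorphic.
\item There is a flow equivalence $F:S_X\to S_Y$ with $F_*(u_X)=u_Y$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{coe>fe} gives (1)$\Leftrightarrow$(2).

Assume (1). By Proposition \ref{iso} there is a positive isomorphism $(h,c)$.
By Lemma \ref{code} it is cohomologous to a code $(\tilde h,\tilde c)$
with $\tilde h=\sigma^bh$,
and by Proposition \ref{suspend} this code represents a flow equivalence $F$.
Partition $X$ into clopen sets $D$ on which
$b$ is constant and $\tilde h$ is injective.
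The sets $hD$ form a clopen partition of $Y$, so
\[
F_*(u_X)=\sum_D[\sigma^bhD]=\sum_D[hD]=u_Y.
\]

Assume (3), and let $\phi=(h,c)$ represent $F$.
Partition $X$ into clopen sets $D$ on which $h$ is injective.
Then $h$ identifies $X$ with $\bigsqcup_DhD$, and $\sum_D[hD]=[Y]$.
Lemma \ref{monoid} yields a homeomorphism $\tilde h:X\to Y$ and a continuous
$\theta:X\to G_Y$ such that $\theta(x)$ has range $hx$ and source $\tilde hx$.
Conjugating $\phi$ by $\theta$ gives a similarity $(\tilde h,\tilde c)$.
Let $\psi=(h',c')$ be an inverse.
There is a continuous $\theta':X\to G_X$ such that
$\theta'(x)$ has range $h'\tilde hx$ and source $x$.
Conjugating $\psi$ by $\theta'\circ\tilde h^{-1}$ gives
a homomorphism whose map on units is $\tilde h^{-1}$.
Hence $\tilde h$ is a continuous orbit equivalence.
\end{proof}

Theorem \ref{coe>fe} and Lemma \ref{represent} also give
a groupoid counterpart of \cite[Corollary 3.8]{MM}.

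\begin{corollary}
Two two-sided subshifts $\bar X$ and $\bar Y$ are flow equivalent
if and only if there is a similarity $G_X\to G_Y$.
\end{corollary}

\section{Bounded orbit equivalence}

We now show that nothing of Theorem \ref{MM} survives
when the cocycles are merely bounded.
The first lemma uses row operations in the manner of J.~Franks \cite{F}.

\begin{lemma}\label{standard}
Let $A$ be an irreducible non-permutation matrix.
For every sufficiently large $N$, the shift $X_A$ is
continuously orbit equivalent to $X_B$ for some $N\times N$ matrix $B$
with strictly positive entries.
\end{lemma}
\begin{proof}
Let $g_1,\dots,g_m$ generate $\BF(A^t)$, and let $N\geq2m+3$.
Define a surjection $\pi:\Z^N\to\BF(A^t)$ by sending the standard basis to
\[
g_1,\dots,g_m,\ -g_1,\dots,-g_m,\ u_A,\ -u_A,\ u_A,\ 0,\dots,0.
\]
Then $\pi(1,\dots,1)=u_A$.
Let $w$ have the entry $2$ in position $2m+2$ and $1$ elsewhere.
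It lies in $\Ker\pi$ and is primitive, so it extends to a basis of $\Ker\pi$.
Pad this basis with zero vectors to $N$ rows,
and add a large multiple of $w$ to each of the other rows.
We obtain a strictly positive $N\times N$ matrix $T$
whose rows span $\Ker\pi$.
Thus $B=\id+T$ satisfies $(\BF(B^t),u_B)\cong(\BF(A^t),u_A)$,
and in particular $|\det(\id-B)|=|\det(\id-A)|$.
After exchanging two rows of $T$ if necessary, the determinants are equal.
Now apply Theorem \ref{MM}.
\end{proof}

\begin{lemma}\label{move}
Let $B$ be a strictly positive $N\times N$ matrix with $N\geq3$,
and let $B'$ be obtained from $B$ by adding $1$ to one entry.
Then there is a bounded orbit equivalence $X_{B'}\to X_B$.
\end{lemma}
\begin{proof}
The graph of $B'$ has one extra edge $z$, say from $i$ to $j$.
Choose a vertex $v\notin\{i,j\}$, a loop $e$ at $v$,
an edge $a$ from $i$ to $v$ and an edge $b$ from $v$ to $j$.
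The edges $a,b,e,z$ are distinct.
In a path $x\in X_{B'}$, the occurrences of the words
$z$ and $ae^nb$ ($n\geq0$) are pairwise disjoint.
Define $hx\in X_B$ by making the replacements
\[
z\mapsto ab,\qquad ae^nb\mapsto ae^{n+1}b
\]
simultaneously.
An occurrence of $a$ in $x$ that begins no word $ae^nb$ is followed
by $e^\infty$, or by $e^nd$ with $d\notin\{e,b\}$ an edge leaving $v$.
These edges are not altered.
Hence the words $ae^nb$ in $hx$ are exactly the images of the replaced words.
The same reasoning applies to the reverse replacements,
which therefore define the inverse of $h$.
One can compute $hx$ from left to right,
writing $ab$ for $z$ and $eb$ for each $b$ that ends a word $ae^nb$.
So $h$ is continuous, and hence a homeomorphism.

If $x$ begins with $z$ or with some $ae^nb$, then $\sigma^2hx=h\sigma x$.
Otherwise $\sigma hx=h\sigma x$.
If $y\in X_B$ begins with some $ae^nb$,
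then $\sigma h^{-1}y=\sigma h^{-1}\sigma y$.
Otherwise $\sigma h^{-1}y=h^{-1}\sigma y$.
Thus the cocycles are bounded.
\end{proof}

\begin{theorem}\label{bounded}
For any irreducible non-permutation matrices $A$ and $B$,
there is a bounded orbit equivalence $X_A\to X_B$.
\end{theorem}
\begin{proof}
By Lemma \ref{standard}, we may assume that $A$ and $B$ are
strictly positive and of the same size $N\geq3$.
Repeated use of Lemma \ref{move} connects each of them
to their entrywise maximum.
\end{proof}

The same insertion of a letter shows that the $C^*$-algebraic condition
of \cite[Theorem 3.6]{MM} cannot be added to Theorem \ref{classification}.
For a sofic shift $X$ and $x\in X$,
let $P(x)$ be the set of words $w$ with $wx\in X$.
Only finitely many such sets occur.
The cover $\tilde X$ of \cite{BC}, which here is the left Krieger cover,
is the closure of the set of sequences $(x_n,P(\sigma^nx))_{n\geq0}$
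for $x=(x_n)_{n\geq0}\in X$.
The algebra $\mathcal O_X$ is the $C^*$-algebra of $G_{\tilde X}$,
and the projection $\pi:\tilde X\to X$ gives inclusions
$C(X)\subset C(\tilde X)\subset\mathcal O_X$.

\begin{proposition}\label{sofic}
There are sofic shifts $X,Y$ with surjective shift maps,
and an isomorphism $\mathcal O_X\to\mathcal O_Y$
carrying $C(X)$ onto $C(Y)$ and $C(\tilde X)$ onto $C(\tilde Y)$,
such that $\bar X$ and $\bar Y$ are not flow equivalent.
\end{proposition}
\begin{proof}
Over the alphabet $\{0,a,b,s\}$, define $X$ by forbidding
$0s$, $as$, $bs$ and $s0^na$ for all $n\geq0$.
Define $Y$ by forbidding $ab$ as well.
As in Lemma \ref{move}, replacing every $a0^nb$ by $a0^{n+1}b$
defines a homeomorphism $h:X\to Y$.

In both shifts, the pair $(x_0,P(x))$ takes five values $s,a,b,0_a,0_b$.
The value is $0_a$ if $x$ begins with $0^na$, $n\geq1$,
and $0_b$ if $x$ begins with $0^nb$, $n\geq1$, or $x=0^\infty$.
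The cover $\tilde X$ is the Markov shift with transitions
\[
s\to s,b,0_b;\qquad 0_a\to0_a,a;\qquad 0_b\to0_b,b;\qquad
a,b\to a,b,0_a,0_b.
\]
The cover $\tilde Y$ has the same transitions except $a\to b$.
Define $\tilde h:\tilde X\to\tilde Y$ by inserting $0_b$
after each $a$ that is followed by $b$ or $0_b$.
Its inverse deletes each $0_b$ that follows an $a$.
Both maps are continuous, with cocycles depending on the first two symbols,
and $\pi\tilde h=h\pi$.
By Proposition \ref{iso}, $\tilde h$ extends to an isomorphism
$G_{\tilde X}\to G_{\tilde Y}$.
This induces the required isomorphism of $C^*$-algebras.

A flow equivalence preserves the closure of the union of the closed flow lines.
In each of $S_X$ and $S_Y$ this closure has two connected components.
One is the circle given by $s^\infty$.
The other is the suspension of the Markov shift on $\{0,a,b\}$ with matrix
\[
A=\begin{bmatrix}1&1&1\\1&1&1\\1&1&1\end{bmatrix}
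\quad\text{or}\quad
B=\begin{bmatrix}1&1&1\\1&1&0\\1&1&1\end{bmatrix},
\]
respectively.
Here $\det(\id-A)=-2$ and $\det(\id-B)=-1$.
This determinant is an invariant of flow equivalence \cite{PS},
so $\bar X$ and $\bar Y$ are not flow equivalent.
\end{proof}

By Theorem \ref{coe>fe}, these shifts are not continuously orbit equivalent either.
Their covers have no isolated points, so the groupoids are effective.
The example therefore contradicts the assertion in \cite{BC} that,
for sofic shifts with effective groupoids, the pair $(\mathcal O_X,C(X))$
determines the continuous orbit equivalence class.
The obstruction is that a continuous cocycle on $\tilde X$
need not descend to $X$:
ours takes the values $1$ and $2$ at the two points over $a0^\infty$.
The conclusion of \cite{BC} that continuous orbit equivalence implies
flow equivalence for these shifts remains true,
as a special case of Theorem \ref{coe>fe}.

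\end{document}
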